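\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[subsection]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\Fpbar}{{\overline{\mathbb{F}}_p}}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\new}{{\mathrm{new}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Jacobi sums and a mean square]{Jacobi sums of small degree,
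Fermat Jacobians,\\ and the mean square of a sum of sawtooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L05, 11G10; Secondary 11G20, 14H40}
\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field and $A$ an abelian variety over $k(t)$. One would
like to know when the rank of $A(k(t^{1/d}))$ stays bounded as $d$
grows. In characteristic $p$ it need not, even for elliptic curves
\cite{TS}, \cite{Ulmer02}. In characteristic zero, a recent preprint of
Dolce and Tropeano \cite{DT} proves boundedness (modulo the constant
part) in general, by a long argument.

Ulmer \cite{Ulmer} gave examples with bounded rank in every
characteristic. His basic result, Theorem~2.4 of that paper, controls
the $p$-adic valuation of a Gauss or Jacobi sum which has small degree
although its characters have large order. From it he deduced that
Fermat Jacobians have few factors of small dimension (Theorems~3.2
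and~3.3), and then that certain isotrivial abelian varieties have
bounded rank in the tower (Theorem~4.5). We use the numbering of the
September 2006 version.

The difficulty lies in showing that the fractional parts of the numbers
$ha/d$, for $h$ in a subgroup of $(\Z/d\Z)^\times$ of bounded index,
have mean close to $1/2$. In \cite{Ulmer} this is done with Dirichlet
characters, partial summation, and the P\'olya--Vinogradov inequality.
The shortest alternative known to me is the equidistribution argument of
Occhipinti and Ulmer \cite[\S5]{OU}. It combines Dirichlet characters,
bounds for Gauss sums of possibly imprimitive characters, and Weyl's
criterion, and as it stands it gives no effective constant.
Equidistribution is also applied to valuations of Jacobi sums by Griffon
\cite{Griffon}.

This note proves Ulmer's theorem without estimating any character sum
and without Fourier analysis or an equidistribution criterion. The
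deviation of the mean from $1/2$ is a value of a function of a real
variable. That function repeats the value once for each element of the
subgroup, it cannot climb quickly, and its mean square is small. These
three facts force the value to be small. Stickelberger's theorem is then
the only substantial result quoted, and all constants are explicit.
Chebyshev's theorem, which is also used in \cite{Ulmer}, gives way to a
remark on divisibility.

The main result is Theorem~\ref{thm:main}, whose proof occupies
\ref{prop:mean}--\ref{ss:proof2}. We go on to derive its geometric
consequences, Theorems~\ref{thm:char0}, \ref{thm:charp},
and~\ref{thm:ranks}. Here reduction at a single prime $p\equiv1\pmod d$
replaces the lemma of Katz used in \cite{Ulmer}. The non-isotrivial
examples in \cite[\S\S5--6]{Ulmer} are independent of all these theorems
and are not treated here.

\subsection{}
Several ideas below are borrowed. Averaging Stickelberger's formula over
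a stabilizer, and singling out two characters of large order, both come
from \cite{Ulmer}, as does the plan of the geometric deductions. The
integral \eqref{eq:franel} is due to Franel \cite{Franel}. Playing a
repeated value against a mean square is the classical way to bound
Gaussian periods, and comparing values at well-spaced points with an
integral is familiar from the large sieve \cite{Gallagher}. I have not
seen these devices combined to estimate the present mean.

\section{Jacobi sums}

\subsection{}
Let $p$ be a prime and $\p$ a prime of $\Qbar$ above it. We identify the
residue field of $\p$ with $\Fpbar$, write
$\omega:\Fpbar^\times\to\Qbar^\times$ for the Teichm\"uller character,
and choose a non-trivial additive character $\psi$ of $\Fp$. For
$q=p^f\equiv1\pmod d$ and $0\ne a\in\Z/d\Z$, put
$$G_q(a)=-\sum_{x\in\mathbb{F}_q^\times}\omega(x)^{-a(q-1)/d}\,
\psi(\tr_{\Fq/\Fp}x)\in\Q(\mu_{pd}).$$
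Let $v_q$ be the valuation at $\p$ with $v_q(q)=1$, and let
$\langle x\rangle=x-\lfloor x\rfloor$. Stickelberger's theorem
\cite[\S6.2]{Washington} states that
\begin{equation}\label{eq:stick}
v_q(G_q(a))=\frac1f\sum_{j=0}^{f-1}
\left\langle\frac{p^ja}{d}\right\rangle.
\end{equation}

\subsection{}
For $w\ge1$, let $A_{d,w}$ consist of the tuples
$\ba=(a_0,\dots,a_{w+1})$ of non-zero elements of $\Z/d\Z$ with sum
zero, and let $A'_{d,w}$ consist of those whose entries generate
$\Z/d\Z$. The Jacobi sum attached to $\ba\in A_{d,w}$ is
$$J_q(\ba)=\frac{(-1)^w}{q}\prod_{i=0}^{w+1}G_q(a_i).$$
It is an algebraic integer in $\Q(\mu_d)$; see \cite[p.~501]{Weil}.

\begin{thm}[{\cite[Theorem~2.4]{Ulmer}}]\label{thm:main}
Let $n$ be a positive integer.
\begin{enumerate}
\item For each $\epsilon>0$ there is a number $C_{\epsilon,n}$,
determined by $\epsilon$ and $n$, with the following property. Whenever
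$d>C_{\epsilon,n}$, $q\equiv1\pmod d$, $a\in(\Z/d\Z)^\times$, and
$[\Q(\mu_p,G_q(a)):\Q(\mu_p)]\le n$, we have
$$\left|v_q(G_q(a))-\tfrac12\right|<\epsilon.$$
\item There are numbers $C_n$ and $\epsilon_n>0$, determined by $n$,
with the following property. Whenever $d>C_n$, $q\equiv1\pmod d$,
$w\ge1$, $\ba\in A'_{d,w}$, and $[\Q(J_q(\ba)):\Q]\le n$, we have
$$v_q(J_q(\ba))>\epsilon_n.$$
\end{enumerate}
\end{thm}

\begin{rems}
\hfill
\begin{enumerate}
\item In the notation of \cite{Ulmer}, $v_q$ is $\ord_\wp/((p-1)f)$ in
part (1) and $\ord_\wp/f$ in part (2).
\item The proof gives the following values, none of which involves $p$,
$q$, or $w$:
$$C_{\epsilon,n}=1+(6n/\epsilon)^6,\qquad
C_n=\bigl((24n)^{42}\bigr)!,\qquad
\epsilon_n=\tfrac12(24n)^{-6}.$$
We have not tried to optimize them.
\end{enumerate}
\end{rems}

For a subgroup $H\subset(\Z/d\Z)^\times$ and $a\in\Z/d\Z$, write
$$m_H(a)=\frac1{|H|}\sum_{h\in H}\left\langle\frac{ha}d\right\rangle.$$
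Both parts of the theorem come from one inequality.

\begin{prop}\label{prop:mean}
If $H$ has index at most $n$ and $a$ has order $r\ge2$ in the additive
group $\Z/d\Z$, then
$$\left|m_H(a)-\tfrac12\right|\le 6n\,r^{-1/6}.$$
\end{prop}

\begin{proof}
Write $a/d$ in lowest terms and replace $H$ by its image in
$(\Z/r\Z)^\times$. This preserves the mean and does not increase the
index, so we may suppose that $r=d$. Represent the elements of $H$ by
integers between $1$ and $d$, and define functions on $\R/\Z$ by
$$B(x)=\langle x\rangle-\tfrac12,\qquad
M(x)=\frac1{|H|}\sum_{h\in H}B(hx).$$
We must bound $\theta=M(a/d)$. Changing the sign of $a$ changes the sign
of $\theta$, so we may suppose that $0\le\theta\le1/2$. We estimate
$\int_0^1M^2$ from both sides.

\emph{From below.} The function $M$ takes the value $\theta$ at each of
the $|H|$ points $ha/d$ with $h\in H$, and these are at least $1/d$
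apart. For $y\ge0$ we have $B(x-y)\ge B(x)-y$, whence
$M(x-y)\ge M(x)-d\cdot y$. So $M\ge\theta/2$ on an arc of length
$\theta/(2d)$ to the left of each point. The arcs are disjoint, and
therefore
$$\int_0^1M^2\ge\frac{|H|\,\theta^3}{8d}.$$

\emph{From above.} For positive integers $e,u,v$ with $\gcd(u,v)=1$,
\begin{equation}\label{eq:franel}
\int_0^1B(eux)B(evx)\,dx=\frac1{12uv}.
\end{equation}
To see this, substitute $x$ for $ex$ to reduce to $e=1$. We have
$\sum_{j\bmod v}B(x+j/v)=B(vx)$, since both sides have period $1/v$ and
they agree on $[0,1/v)$. Hence averaging the integrand over the
translations $x\mapsto x+j/v$ turns $B(ux)$ into $B(uvx)/v$ and leaves
$B(vx)$ alone. Averaging next over $x\mapsto x+j/u$ turns $B(vx)$ into
$B(uvx)/u$. As $\int_0^1B^2=1/12$, the formula follows.

Each pair of elements of $H$ has the form $(eu,ev)$ with $u,v$ coprime,
and given $u,v$ there are at most $d/\max(u,v)\le d/\sqrt{uv}$ choices
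of $e$. Since $\sum_{u\ge1}u^{-3/2}\le3$,
$$\int_0^1M^2\le\frac{d}{12|H|^2}\sum_{u,v\ge1}(uv)^{-3/2}
\le\frac d{|H|^2}.$$

The two estimates together give $\theta\le2d^{2/3}/|H|$. Finally,
$1-1/\ell\ge\ell^{-1/6}$ for primes $\ell\ge5$, so
$$n|H|\ge d\prod_{\ell\mid d}\left(1-\frac1\ell\right)
\ge\frac12\cdot\frac23\cdot d^{5/6}.$$
Thus $\theta\le6nd^{-1/6}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (1)}\label{ss:proof1}
An element $h$ of $(\Z/d\Z)^\times=\gal(\Q(\mu_{pd})/\Q(\mu_p))$ sends
$G_q(a)$ to $G_q(ha)$. The stabilizer $H$ of $G_q(a)$ has index at most
$n$. It contains $p$, as the substitution $x\mapsto x^p$ in the Gauss
sum shows. For any subgroup $H$ containing $p$ and any $a\neq0$,
averaging \eqref{eq:stick} gives
\begin{equation}\label{eq:avg}
\frac1{|H|}\sum_{h\in H}v_q(G_q(ha))=m_H(a).
\end{equation}
In our case this reads $v_q(G_q(a))=m_H(a)$. By the proposition, that
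number is within $6nd^{-1/6}$ of $1/2$, and $6nd^{-1/6}<\epsilon$ once
$d>1+(6n/\epsilon)^6$. \qed

\subsection{Proof of Theorem~\ref{thm:main} (2)}\label{ss:proof2}
Now let $H\subset(\Z/d\Z)^\times=\gal(\Q(\mu_d)/\Q)$ be the stabilizer
of $J_q(\ba)$. Again it has index at most $n$ and contains $p$, so
\eqref{eq:avg} yields
\begin{equation}\label{eq:slope}
v_q(J_q(\ba))=\frac1{|H|}\sum_{h\in H}v_q(J_q(h\ba))
=\sum_{i=0}^{w+1}m_H(a_i)-1.
\end{equation}
Put $\delta=(24n)^{-6}$ and $R=(24n/\delta)^6$, and let $r_i$ be the
order of $a_i$. Every $m_H(a_i)$ is at least $\delta$: trivially
$m_H(a_i)\ge1/r_i$, and if $r_i>1/\delta$ the proposition gives
$m_H(a_i)>1/4$. If $r_i>R$, it gives $m_H(a_i)>1/2-\delta/4$.

Suppose that $d>R!$. Then at least two of the $r_i$ exceed $R$.
Otherwise $R!$ would kill all but one of the $a_i$, hence all of them
because their sum is zero, and hence the group $\Z/d\Z$ that they
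generate. Consequently
$$v_q(J_q(\ba))>2\left(\frac12-\frac\delta4\right)+w\delta-1
\ge\frac\delta2,$$
and the theorem is proved. \qed

\section{Fermat Jacobians}

\subsection{}
Let $k$ be a field. From now on $d$ and $e$ denote positive integers
invertible in $k$. Write $F_d$ for the plane curve
$x_0^d+x_1^d+x_2^d=0$ and $J_d$ for its Jacobian. A non-zero abelian
variety $A$ over $k$ \emph{appears} in another if it is $k$-isogenous to
an abelian subvariety of it. Its \emph{multiplicity} is the largest $m$
for which $A^m$ appears. In characteristic $p$, the \emph{$p$-rank} of
$A$ is the $\Fp$-dimension of its group of geometric $p$-torsion points.
We use basic facts on abelian varieties \cite{Mumford} without comment.

\begin{thm}[{\cite[Theorem~3.2]{Ulmer}}]\label{thm:char0}
Let $k$ have characteristic zero and let $g\ge1$. The abelian varieties
of dimension at most $g$ that appear in some $J_d$ form finitely many
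$k$-isogeny classes. Their multiplicities in the $J_d$ are bounded in
terms of $g$ alone.
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem~3.3]{Ulmer}}]\label{thm:charp}
Let $k$ have characteristic $p>0$ and let $g\ge1$. The abelian varieties
of dimension at most $g$ that appear in some $J_d$ form finitely many
$k$-isogeny classes. For those of positive $p$-rank, the multiplicities
in the $J_d$ are bounded in terms of $g$ alone.
\end{thm}

\begin{rems}
\hfill
\begin{enumerate}
\item In characteristic zero, much more precise information is due to
Aoki \cite{Aoki}.
\item In \cite{Ulmer}, finiteness in characteristic $p$ is asserted for
varieties of positive $p$-rank. The reduction to new parts made there
accounts for those whose simple factors \emph{all} have positive
$p$-rank. To cover products with a factor of $p$-rank zero we add
Subsection~\ref{ss:prankzero}, which removes the hypothesis from the
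finiteness assertion altogether. Nothing else depends on that
subsection.
\end{enumerate}
\end{rems}

\subsection{}\label{ss:new}
Over the prime field, choose an abelian subvariety $J_d^\new\subset J_d$
that is complementary, up to isogeny, to the sum of the images of the
$J_e$ for the proper divisors $e$ of $d$. By induction, $J_d$ is a
quotient of $\prod_{e\mid d}J_e^\new$.

We need Weil's description of Frobenius \cite{Weil}, in its
cohomological form \cite{Katz}. Over $\Fq$ with $q\equiv1\pmod d$, the
action of $\mu_d^3$ on the coordinates splits the $\ell$-adic $H^1$ of
$F_d$ into lines indexed by the characters $\ba\in A_{d,1}$, and
Frobenius acts on these lines by the numbers $-J_q(\ba)$. The quotient
$F_e=F_d/\mu_{d/e}^3$ contributes the $\ba$ divisible by $d/e$. So the
Frobenius eigenvalues of $J_d^\new$ are the $-J_q(\ba)$ with
$\ba\in A'_{d,1}$.

\subsection{}\label{ss:descent}
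An abelian subvariety of $J_d$ over $k$ is the Zariski closure of its
geometric torsion points, and these are algebraic over the prime field.
Its smallest field of definition is therefore a finite field or a number
field contained in $k$. (This is a case of a theorem of Chow.)

\subsection{Small factors of the new part}\label{ss:small}
Suppose that $A$ has dimension at most $g$ and appears in $J_d^\new$. In
characteristic $p$, suppose also that $A$ has positive $p$-rank. We
claim that $d\le C_{2g}$. By \ref{ss:descent} we may take $k$ to be a
finite field or a number field.

If $k=\Fq$, enlarge it so that $q\equiv1\pmod d$. The characteristic
polynomial of Frobenius on $A$ has integer coefficients and degree at
most $2g$, and the $p$-rank is the number of its roots that are units at
$\p$. By \ref{ss:new}, some $J_q(\ba)$ with $\ba\in A'_{d,1}$ thus has
degree at most $2g$ and valuation zero. Theorem~\ref{thm:main}~(2) gives
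$d\le C_{2g}$.

If $k$ is a number field, choose a prime $p\equiv1\pmod d$ and a place
of $k$ above it, with residue field $\Fq$. There $J_d$ has good
reduction, hence so does $A$ \cite[\S1]{ST}, and the Frobenius
eigenvalues of the reduction of $A$ are among the $-J_q(\ba)$ with
$\ba\in A'_{d,1}$. Since $p\equiv1\pmod d$, formula \eqref{eq:stick}
gives
$$v_q(J_q(\ba))=\langle a_0/d\rangle+\langle a_1/d\rangle
+\langle a_2/d\rangle-1\in\{0,1\}.$$
The eigenvalues of $A$ are permuted by $\alpha\mapsto q/\alpha$, so one
of them has valuation zero. As $C_{2g}$ does not depend on $p$, we again
get $d\le C_{2g}$.

Now put $P=\prod_{e\le C_{2g}}J_e^\new$, which has dimension at most
$C_{2g}^3$. Let $A$ be $k$-simple of dimension at most $g$, and of
positive $p$-rank if the characteristic is $p$. By the claim and
\ref{ss:new}, its multiplicity in any $J_d$ is at most its multiplicity
in $P$. So only finitely many such $A$ appear, up to $k$-isogeny, each
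with multiplicity at most $C_{2g}^3$. Decomposing into simple factors
proves Theorem~\ref{thm:char0}. It also proves the multiplicity bound in
Theorem~\ref{thm:charp}, because a variety of positive $p$-rank has a
simple factor of positive $p$-rank.

\subsection{Factors of arbitrary $p$-rank}\label{ss:prankzero}
It remains to prove the finiteness assertion of Theorem~\ref{thm:charp}.
First let $k=\Fpbar$. It suffices to consider a simple $A\subset J_d$ of
dimension at most $g$. Define it over $\Fq$ with $q\equiv1\pmod d$, and
choose a Frobenius eigenvalue $\alpha=-J_q(\ba)$, where
$\ba\in A_{d,1}$. The conjugates of $\alpha$ share a stabilizer $H$ of
index at most $2g$. For
$\tau\in\hat\Z^\times=\gal(\Q^{\mathrm{ab}}/\Q)$, the computation
\eqref{eq:slope} gives
$$\lambda(\tau):=v_q(\tau\alpha)=\sum_{i=0}^2m_H(\tau a_i)-1.$$
These numbers are Newton slopes of $A$. Such slopes lie in $[0,1]$, and
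the denominator of each divides its multiplicity \cite{Manin}. So
$\lambda$ takes values in $\{0,1/D,\dots,1\}$, where $D=(2g)!$.

Let $S=(72gD)^6$ and suppose that $\tau\equiv\tau'\pmod{S!}$. If $a_i$
has order at most $S$, then $\tau a_i=\tau'a_i$. If not,
Proposition~\ref{prop:mean} puts both $m_H(\tau a_i)$ and
$m_H(\tau'a_i)$ at distance less than $1/(6D)$ from $1/2$. Hence
$|\lambda(\tau)-\lambda(\tau')|<1/D$, which forces
$\lambda(\tau)=\lambda(\tau')$. Thus $\lambda$ factors through
$(\Z/S!\,\Z)^\times$, and only finitely many functions $\lambda$ can
occur.

Suppose that $(A,\alpha)$ and $(A',\alpha')$ give the same function.
Enlarging $q$ does not change it, so we may use one $q$ for both. Then
$\alpha/\alpha'$ has absolute value $1$ at every place, and by
Kronecker's theorem it is a root of unity. After enlarging $q$ again we
have $\alpha=\alpha'$. Simple abelian varieties over $\Fq$ with a common
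Frobenius eigenvalue are isogenous \cite{Tate}. This settles the case
$k=\Fpbar$.

For general $k$, Subsection~\ref{ss:descent} lets us assume
$k\subset\Fpbar$. It is then enough to show that, for a fixed $A$ over
$k$ of dimension at most $g$, the varieties $A'$ that become isogenous
to $A$ over $\Fpbar$ form finitely many $k$-isogeny classes. The
absolute Galois group of $k$ acts on $\Hom_{\Fpbar}(A,A')$, a lattice of
rank at most $4g^2$, through a finite group. By Minkowski's theorem on
finite subgroups of $\mathrm{GL}_N(\Z)$, the order of this group is
bounded in terms of $g$. Since $k$ has at most one extension of each
degree, there is a single finite extension $k'$ over which every $A'$ is
isogenous to $A$. Every $A'$ therefore appears in the fixed abelian
variety $\Res_{k'/k}(A_{k'})$, and this leaves finitely many
possibilities. \qed

\section{Isotrivial abelian varieties with bounded ranks in towers}

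\subsection{}\label{ss:twist}
Let $Q(u)=u^2+1$ if the characteristic of $k$ is not $2$, and
$Q(u)=u^2+u$ if it is. Given an abelian variety $A_0$ over $k$, let $A'$
be the twist of $A_0\times_kk(t)$ by the quadratic extension $Q(u)=t$.
Let $X_d$ be the smooth projective model of the curve $s^d=Q(u)$, a
double cover of the $s$-line. The points of $A'(k(t^{1/d}))$ are the
$k$-morphisms $X_d\to A_0$ that change sign under the covering
involution. Such a morphism induces zero on $\Jac(X_d)$ only if it is
constant, and then it is killed by $2$. So the rank of $A'(k(t^{1/d}))$
is at most that of $\Hom_k(\Jac(X_d),A_0)$.

Over a separable closure $k_s$ we have $Q(u)=(u-b)(u-c)$ with $b\ne c$.
The curve $x^d-y^d=c-b$ is an affine model of $F_d$ over $k_s$, and
$(s,u)=(xy,\,x^d+b)$ defines a non-constant map from it to $X_d$. Hence
$\Jac(X_d)$ is a quotient of $J_d$ over $k_s$, and
\begin{equation}\label{eq:rank}
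\rk A'(k(t^{1/d}))\le\rk\Hom_{k_s}(J_d,A_0).
\end{equation}

\begin{thm}[{\cite[Theorem~4.5]{Ulmer}}]\label{thm:ranks}
Let $A_0$ and $A'$ be as in \ref{ss:twist}. If $k$ has characteristic
$p>0$, suppose that no $k$-simple isogeny factor of $A_0$ has $p$-rank
zero. Then the ranks of the groups $A'(k(t^{1/d}))$, for $d$ invertible
in $k$, are bounded in terms of $\dim A_0$.
\end{thm}

\begin{proof}
The $k_s$-simple factors of a $k$-simple abelian variety are Galois
conjugate up to isogeny. So in characteristic $p$ every $k_s$-simple
factor $A_1$ of $A_0$ has positive $p$-rank. In any characteristic, the
rank of $\Hom_{k_s}(J_d,A_1)$ is the multiplicity of $A_1$ in $J_d$
times $\rk\en(A_1)$. With $g=\dim A_0$, the first factor is at most
$C_{2g}^3$ by \ref{ss:small}, and the second is at most $4g^2$. Summing
over the simple factors of $A_0$ and applying \eqref{eq:rank} gives the
result.
\end{proof}

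\begin{thebibliography}{Mum70}

\bibitem[Aok91]{Aoki}
N.~Aoki, \emph{Simple factors of the Jacobian of a Fermat curve and the
Picard number of a product of Fermat curves}, Amer. J. Math.
\textbf{113} (1991), 779--833.

\bibitem[DT26]{DT}
P.~Dolce and F.~Tropeano, \emph{Mordell--Weil groups over unramified
abelian extensions of function fields}, arXiv:2612.22835.

\bibitem[Fra24]{Franel}
J.~Franel, \emph{Les suites de Farey et le probl\`eme des nombres
premiers}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1924),
198--201.

\bibitem[Gal67]{Gallagher}
P.~X. Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967),
14--20.

\bibitem[Gri16]{Griffon}
R.~Griffon, \emph{A Brauer--Siegel theorem for Fermat surfaces over
finite fields}, arXiv:1612.08721.

\bibitem[Kat81]{Katz}
N.~M. Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and
Jacobi sums}, in: Automorphic forms, representation theory and
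arithmetic (Bombay, 1979), Springer, 1981, 165--246.

\bibitem[Man63]{Manin}
Yu.~I. Manin, \emph{The theory of commutative formal groups over fields
of finite characteristic}, Russian Math. Surveys \textbf{18} (1963),
no.~6, 1--83.

\bibitem[Mum70]{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[OU14]{OU}
T.~Occhipinti and D.~Ulmer, \emph{Low-dimensional factors of
superelliptic Jacobians}, arXiv:1409.7029.

\bibitem[ST68]{ST}
J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties},
Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem[Tat66]{Tate}
J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields},
Invent. Math. \textbf{2} (1966), 134--144.

\bibitem[TS67]{TS}
J.~Tate and I.~R. Shafarevich, \emph{The rank of elliptic curves},
Dokl. Akad. Nauk SSSR \textbf{175} (1967), 770--773.

\bibitem[Ulm02]{Ulmer02}
D.~Ulmer, \emph{Elliptic curves with large rank over function fields},
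Ann. of Math. (2) \textbf{155} (2002), 295--315.

\bibitem[Ulm07]{Ulmer}
D.~Ulmer, \emph{Jacobi sums, Fermat Jacobians, and ranks of abelian
varieties over towers of function fields}, Math. Res. Lett. \textbf{14}
(2007), 453--467; arXiv:math/0609716.

\bibitem[Was97]{Washington}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed.,
Springer, 1997.

\bibitem[Wei49]{Weil}
A.~Weil, \emph{Numbers of solutions of equations in finite fields},
Bull. Amer. Math. Soc. \textbf{55} (1949), 497--508.

\end{thebibliography}
\end{document}
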